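\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\diag}{diag}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HF}{\mathcal{H}_F}
\newcommand{\An}{\mathfrak{A}}
\newtheorem{theorem}{Theorem}
\begin{document}

\begin{center}
{\Large\textbf{Chiral Invariance of the Spectral Action\\[4pt] at Finite Cut-off}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\begin{abstract}
The known conditions for chiral invariance of the spectral action come from
the term independent of the cut-off $\Lambda$. We find the complete
conditions, in every even dimension. For gauge and gravitational fields we
give a necessary and sufficient condition at each order in $1/\Lambda$. With
Higgs fields included, invariance at finite $\Lambda$ is equivalent to a
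parity symmetry of the charged fermions. For the standard model the terms of
order $\Lambda^{-2}$ and $\Lambda^{-4}$ cancel exactly when the Yukawa
matrices obey explicit quark--lepton sum rules, and the term of order
$\Lambda^{-6}$ never cancels.
\end{abstract}

\bigskip

In noncommutative geometry the gravitational, gauge and Higgs fields are all
parts of one Dirac operator $D$, and their dynamics is governed by the
spectral action $\Tr F(D^2/\Lambda^2)$ \cite{CC,CCM}. The scale $\Lambda$
belongs to the definition of this action and is not sent to infinity.
Chamseddine \cite{Ch} observed that for chiral fermions the trace changes
under chiral rotations. From the first non-vanishing heat coefficient he
obtained the conditions $\tr T^a=0$ and $\tr T^a\{T^b,T^c\}=0$, which are also
those of the path integral \cite{Fuji,AW}. Van den Broek and van Suijlekom
\cite{BS} later derived these conditions for almost-commutative geometries
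with vanishing finite Dirac operator, in the limit $\Lambda\to\infty$.

At finite $\Lambda$ the variation contains infinitely many further terms. Their
general form is discussed in \cite{Kr}. In renormalized field theory they
disappear with the regulator and are dropped, as in \cite{CLZ}. For the spectral
action they remain, and to our knowledge the conditions for their cancellation
have not been determined. We show that they are strictly stronger than the
usual ones. Without Higgs fields, the $k$-th heat coefficient requires the
graded traces of all powers of the gauge generators up to the $k$-th to vanish
(Theorem 1). With any linear space of Higgs fields, exact invariance holds if
and only if the charged sector has a parity symmetry (Theorem 2). For the
standard model we decide the cancellation at every order (Theorem 3). Its first
correction vanishes if and only if $\tr Y_fY_f^\dagger$ is the same for
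$f=u,d,\nu,e$.

We begin with the geometric data and the facts about the heat kernel that are
needed. We then treat gauge fields order by order, pass to the exact variation
with Higgs fields, and end with the standard model.

\bigskip

Let $M$ be a closed Riemannian spin manifold of dimension $d=2n\geq2$, with
Hermitian matrices $\gamma^\mu$ and chirality $\gamma_M$. The finite Hilbert
space $\HF=\HF^+\oplus\HF^-$ has grading $\gamma_F$, and we write
$\str w=\tr\gamma_Fw$. A compact connected gauge group acts unitarily on $\HF$
and preserves the grading. We identify its Lie algebra $\g$ with an algebra of
anti-Hermitian operators. The Higgs field takes values in a real vector space
$\Y$ of odd Hermitian operators, stable under conjugation by the gauge group.
There is an antiunitary $J$ which commutes with $\g$ and $\Y$ and satisfies
\begin{equation}
J\gamma_F=(-1)^{n+1}\gamma_FJ .
\end{equation}
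Any particle space $V$ acquires this structure when the antiparticles are
added, $\HF=V\oplus\overline V$. In four dimensions $\HF^+$ is the
representation of all the fermions written as left-handed fields.

By a \emph{letter} we mean an element of $\g$ or of $\Y$, and by a \emph{word}
a product of letters, possibly empty. Words commute with $J$, so
\begin{equation}
\overline{\str w}=(-1)^{n+1}\str w. \label{real}
\end{equation}
In particular, for $X\in\g$ one has $\str X^p=0$ whenever $p\equiv n$ mod $2$.

A \emph{background} consists of $M$ with its metric, a gauge connection with
curvature $G_{\mu\nu}$, and a Higgs field $\Phi$. The Dirac operator and the
total chirality are
\begin{equation}
D=-i\gamma^\mu\nabla_\mu+\gamma_M\otimes\Phi,\qquad
\Gamma=\gamma_M\otimes\gamma_F,\qquad \Gamma D=-D\Gamma .
\end{equation}
For a $\g$-valued parameter $\theta(x)$, the chiral variation of \cite{Ch} is,
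up to a constant factor,
\begin{equation}
\An_\Lambda(\theta)=\Tr\left(\Gamma\,\theta\,F(D^2/\Lambda^2)\right).
\label{var}
\end{equation}
Chiral invariance will mean the vanishing of (\ref{var}). We take $F$ to be a
Schwartz function on $[0,\infty)$ with $F(0)=1$.

As $t\to0$,
\begin{equation}
\Tr\left(\Gamma\theta e^{-tD^2}\right)\sim\sum_{k\geq0}t^{k-n}\int_M\alpha_k,
\qquad \alpha_k=\tr\left(\Gamma\theta\,e_{2k}(D^2)\right).
\end{equation}
We write $\alpha_k\equiv0$ if $\alpha_k$ vanishes for all backgrounds and all
$\theta$. Here $D^2=-(\nabla^2+E)$, with
\begin{equation}
E=-\tfrac14R+\tfrac12\gamma^\mu\gamma^\nu G_{\mu\nu}
-i\gamma_M\gamma^\mu\nabla_\mu\Phi-\Phi^2. \label{E}
\end{equation}
The coefficient $e_{2k}$ is a universal noncommutative polynomial in $E$, the
curvature of $\nabla$, the Riemann tensor and their covariant derivatives
\cite{Gilkey}. It has weight $2k$, where curvatures have weight two, and $\Phi$
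and derivatives have weight one. Thus $\alpha_k$ is a sum of terms
$\str(\theta w)$ with geometric coefficients. The letters of $w$ are components
of $G_{\mu\nu}$, $\Phi$ and their derivatives. Since the formulae are local, any
field given near a point may be cut off and used as a background.

The number $N_\Phi$ of Higgs letters in a non-zero term is even. The factors
$\gamma_M$ from (\ref{E}) therefore cancel in pairs, and the spinor trace needs
at least $d$ matrices $\gamma^\mu$. In each summand of $E$ and of the curvature,
the number of matrices $\gamma^\mu$ plus the number of Higgs letters is at most
the weight. Hence
\begin{equation}
N_\Phi\leq2(k-n). \label{count}
\end{equation}
So $\alpha_k=0$ for $k<n$, and the standard passage from the heat kernel to a
general cut-off \cite{CC,EGV} gives
\begin{equation}
\An_\Lambda(\theta)\sim\sum_{j\geq0}(-1)^jF^{(j)}(0)\,\Lambda^{-2j}
\int_M\alpha_{n+j}. \label{series}
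\end{equation}
By (\ref{count}), $\alpha_n$ does not depend on $\Phi$. By the local index
theorem \cite{BGV} it is, up to sign, the top-degree part of
$\hat A(M)\str(\theta e^{iG/2\pi})$. It vanishes identically if and only if
\begin{equation}
\str X^p=0\qquad\text{for all }X\in\g,\quad 1\leq p\leq n+1. \label{usual}
\end{equation}
These are the usual conditions \cite{AW,Ch}. Our concern is with the terms
$j\geq1$ of (\ref{series}).

\bigskip

Set $\Phi=0$ for the moment, let $k>n$, and suppose that $\str X^p=0$ for all
$X\in\g$ and $1\leq p\leq k$. By polarization, the symmetrized products of
between $1$ and $k$ generators have zero supertrace. Reordering a product
produces, through commutators, only shorter non-empty products. By induction on
the length, every product of between $1$ and $k$ generators has zero
supertrace, and the supertrace of a product of $k+1$ generators is independent
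of their order.

The weight allows at most $k$ curvature letters in $\alpha_k$. The only terms
left are therefore
\begin{equation}
C^{I_1\cdots I_k}\str(\theta\,G_{I_1}\cdots G_{I_k}),
\end{equation}
where the $I_j$ are pairs of indices and the $C$ are constants. Only the
symmetric part of $C$ contributes. This part is determined by the value of
$\alpha_k$ on constant abelian fields in flat space. If such a field has
strengths $b_1,\dots,b_n$ in orthogonal planes, its graded heat density is
$\pm\prod_j(b_j/2\pi)$ for all $t$, as follows from the Landau kernel
(\ref{landau}) below. The symmetric part of $C$ is thus zero for $k>n$, and
$\alpha_k\equiv0$.

For the converse we need the response to a non-constant field. In a plane, let
$a$ be an abelian potential with field $B=\partial_1a_2-\partial_2a_1$, and put
$\Pi=-i\partial-a$. The two chiral parts of $D^2$ are $\Pi^2\mp B$, and the
graded density is
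\begin{equation}
\sigma_t[B]=e^{-t(\Pi^2-B)}(0,0)-e^{-t(\Pi^2+B)}(0,0).
\end{equation}
For constant $B=b$ and $a=\frac b2(-y_2,y_1)$, the kernel of $e^{-t\Pi^2}$ is
\begin{equation}
K_t(0,y)=K_t(y,0)=\frac{b}{4\pi\sinh bt}
\exp\left(-\frac b4\coth(bt)\,|y|^2\right), \label{landau}
\end{equation}
which gives $\sigma_t[b]=b/2\pi$. For $0<s<1$ and $z=bt$ we have
\begin{equation}
K_{ts}(0,y)K_{t(1-s)}(y,0)=K_t(0,0)\,\frac{e^{-|y|^2/4tg}}{4\pi tg},\qquad
g(s)=\frac{\sinh zs\,\sinh z(1-s)}{z\sinh z}. \label{gauss}
\end{equation}

Now perturb $a$ by a compactly supported $a'$ with field $\beta$. The
first-order change of $\Pi^2\mp B$ is
$i(a'\cdot\partial+\partial\cdot a')+2a\cdot a'\mp\beta$. In Duhamel's formula
the first term would give an imaginary contribution to a real quantity, so it
drops out. Against the Gaussian (\ref{gauss}), an integration by parts replaces
$2a\cdot a'=b(y_1a_2'-y_2a_1')$ by $2zg\beta$. With
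$\Delta=\partial_1^2+\partial_2^2$ we obtain
\begin{align}
\delta\sigma_t&=tK_t(0,0)\int_0^1ds\,(2\cosh z-4zg\sinh z)\,
(e^{tg\Delta}\beta)(0)\nonumber\\
&=\frac1{2\pi}\int_0^1ds\,\frac{z\cosh z(1-2s)}{\sinh z}\,(e^{tg\Delta}\beta)(0)
\nonumber\\
&\sim\frac1{2\pi}\sum_{r,l\geq0}c_{rl}\,t^{2r+l}\,b^{2r}\Delta^l\beta(0).
\label{response}
\end{align}

None of the $c_{rl}$ with $l\geq1$ is zero. Indeed, the weight in the second
line is $-\frac12g''(s)$, and $g(s)=g(1-s)$ vanishes at the end points.
Integrating by parts,
\begin{equation}
\sum_{r\geq0}c_{rl}z^{2r}=\frac1{(l-1)!}\int_0^{1/2}g'(s)^2g(s)^{l-1}ds .
\label{crl}
\end{equation}
With $v=1-2s$ and $x_j=-z^2/j^2\pi^2$, the product formula for $\sinh$ gives
\begin{equation}
g'(s)=\frac{\sinh vz}{\sinh z}
=v\prod_{j\geq1}\left(1+(1-v^2)\frac{x_j}{1-x_j}\right).
\end{equation}
For $0<s<\frac12$ this is a power series in $-z^2$ with strictly positive
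coefficients. The same then holds for $g=\int_0^sg'$ and for (\ref{crl}), so
that
\begin{equation}
(-1)^rc_{rl}>0\qquad(r\geq0,\ l\geq1). \label{positive}
\end{equation}

Take now flat $2n$-dimensional space, $\theta=X$, and a connection along $X$.
Choose the field $b+\beta$ in the first plane and unit fields in the other
$n-1$ planes. On an eigenspace of the charge $q=-iX$ the graded density is the
product of the planar densities. By (\ref{response}), the part of $\alpha_k$
linear in $\beta$ is
\begin{equation}
\pm\frac{i}{(2\pi)^n}\sum_{2r+l=k-n}c_{rl}\,b^{2r}\Delta^l\beta(0)\,
\str q^{\,n+1+2r}.
\end{equation}
The numbers $b$ and $\Delta^l\beta(0)$ can be chosen independently. By
(\ref{positive}), $\alpha_k\equiv0$ forces $\str X^p=0$ for every
$p=n+1+2r\leq k$. The powers of the other parity vanish by (\ref{real}). This
proves

\begin{theorem}
Let $\Phi=0$ and assume the usual conditions (\ref{usual}). For each $k>n$,
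\[
\alpha_k\equiv0\quad\Longleftrightarrow\quad
\str X^p=0\ \text{ for all }X\in\g,\ 1\leq p\leq k .
\]
Thus, if $p_0$ is the least $p\geq1$ for which $\str X^p$ is not identically
zero, then $\alpha_k\equiv0$ precisely for $k<p_0$. The first non-zero
coefficient enters (\ref{series}) at order $\Lambda^{d-2p_0}$.
\end{theorem}

In four dimensions the usual conditions therefore also remove the orders
$\Lambda^{-2}$ and $\Lambda^{-4}$. At order $\Lambda^{-6}$ a new condition
appears, $\tr_{\HF^+}X^5=0$. One family of the standard model violates it, since
its hypercharges give
\begin{equation}
6\left(\tfrac16\right)^5+2\left(-\tfrac12\right)^5+3\left(-\tfrac23\right)^5
+3\left(\tfrac13\right)^5+1=\tfrac59 . \label{quintic}
\end{equation}
A chiral model can postpone the failure to an arbitrarily high order. For a
half-spinor of $Spin(4m+2)$ with $m\geq2$ one has
$\str e^X=\pm\prod_{j=1}^{2m+1}2\sinh(i\xi_j/2)$, where the $\xi_j$ are the
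rotation angles of $X$. Hence $p_0=2m+1$ and the first term is of order
$\Lambda^{2-4m}$.

\bigskip

We next restore the Higgs field and consider the variation itself, without
expansion. Let $\mathcal H_c$ be the charged sector, that is, the smallest
subspace of $\HF$ containing $\g\HF$ and stable under $\Y$.

\begin{theorem}
In every even dimension, and for every cut-off function $F$ as above, the
following are equivalent.
\begin{itemize}
\item[(a)] For one value of $\Lambda$, $\An_\Lambda(\theta)=0$ for all
backgrounds and all $\theta$.
\item[(b)] $\alpha_k\equiv0$ for every $k$.
\item[(c)] $\str(Xw)=0$ for every $X\in\g$ and every word $w$.
\item[(d)] There is a unitary operator $U$ on $\mathcal H_c$ which commutes with
$\g$ and $\Y$ and anticommutes with $\gamma_F$.
\end{itemize}
\end{theorem}

The step from (d) to (a) is immediate. The operator $D$ preserves the charged
sector and its complement, and $\theta$ vanishes on the complement. On the
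charged sector, conjugation by $U$ fixes $D$ and $\theta$ and reverses $\Gamma$.

To pass from (a) to (b), rescale the metric and $\Phi$ so that $D^2$ becomes
$sD^2$. Let $P_\lambda$ be the spectral projections of $D^2/\Lambda^2$, and put
$c_\lambda=\Tr(\Gamma\theta P_\lambda)$. Then (a) gives
$\sum_\lambda c_\lambda F(s\lambda)=0$ for all $s>0$. Letting $s\to\infty$ shows
that $c_0=0$. By Weyl's law we may take the Mellin transform for
$\mathrm{Re}\,\zeta>n$, and find
\begin{equation}
\left(\int_0^\infty s^{\zeta-1}F(s)\,ds\right)
\sum_{\lambda>0}c_\lambda\lambda^{-\zeta}=0 .
\end{equation}
The first factor is holomorphic for $\mathrm{Re}\,\zeta>0$, and it is not
identically zero because it diverges as $\zeta\to0$. The Dirichlet series
therefore vanishes, and so does every $c_\lambda$. Thus
$\Tr(\Gamma\theta e^{-tD^2})=0$ for all $\theta$ and $t$, which gives (b).

Assume (c). Let $\mathcal I$ be the two-sided ideal generated by $\g$ in the
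complex algebra spanned by the words. It is a finite-dimensional $C^*$-algebra
whose unit is the projection onto $\mathcal H_c$. By (c) and graded cyclicity,
$\str$ vanishes on $\mathcal I$. Conjugation by $\gamma_F$ defines a crossed
product $\mathcal I\rtimes\mathbb Z_2$. This has two $*$-representations on
$\mathcal H_c$, in which the generator of $\mathbb Z_2$ acts as $\gamma_F$ and as
$-\gamma_F$. Their characters differ by twice the supertrace on $\mathcal I$, so
they are unitarily equivalent. The intertwiner $U$ commutes with $\mathcal I$ and
anticommutes with $\gamma_F$. Since $\mathcal I$ contains $\g$ and the
restrictions of $\Y$ to $\mathcal H_c$, this is (d).

It remains to deduce (c) from (b). The difficulty is that $\alpha_k$ sums over
all orderings of the letters, and we must isolate one of them. Fix $L_0\in\g$
and letters $L_1,\dots,L_m$, of which $m_g$ lie in $\g$. We may assume that the
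number of Higgs letters is even. We may also assume $m\geq d$, because the
diagonalizable operator $L_0$ is a linear combination of its powers $L_0^j$
with $j>d$.

On $\mathbb R^d$ choose $f_0,\dots,f_m\in C_c^\infty$ and put $\theta=f_0L_0$ and
\begin{equation}
D=D_0+\sum_{i=1}^m\epsilon_if_i\,b_i\otimes L_i,\qquad
D_0=-i\gamma^\mu\partial_\mu .
\end{equation}
Here $b_i=\gamma_M$ for a Higgs letter, and $b_i=-i\gamma\cdot e_i$ for a gauge
letter with constant polarization vector $e_i$. Consider the coefficient of
$\epsilon_1\cdots\epsilon_m$ in $\Tr(\Gamma\theta e^{-tD^2})$. By Duhamel's
formula, its kernel at external momenta $p_1,\dots,p_m$ is a finite sum of terms
\begin{equation}
t^r\int_{\sum s_j=1,\ s_j\geq0}ds\int d^d\ell\;Q(\ell,p)\,
\exp\Big(-t\sum_{j=0}^rs_j(\ell+P_j)^2\Big). \label{duhamel}
\end{equation}
The $P_j$ are partial sums of the $p_i$, the number $r$ counts the insertions,
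and $Q$ is a polynomial of degree at most $2r-m$ in $\ell$.

After the Gaussian integration, (\ref{duhamel}) is an entire function of $t$
times an integer power of $t$. The Laurent coefficients of the sum are the
Fourier symbols of the multilinear parts of the $\alpha_k$. By (b) they all
vanish, so the kernel is zero for every $t>0$.

The absolute value of the integrand in (\ref{duhamel}) integrates to
$O(t^{m/2-n})$ as $t\to0$, and to a polynomially bounded function at large $t$.
As $m\geq d$, we may multiply by $e^{-\kappa^2t}$ and integrate over $t$. This
replaces $e^{-tD^2}$ by $(D^2+\kappa^2)^{-1}$. Now
$(D-i\kappa)^{-1}=(D+i\kappa)(D^2+\kappa^2)^{-1}$, and the part odd in $D$ has
zero trace against $\Gamma\theta$. So the coefficient of
$\epsilon_1\cdots\epsilon_m$ in $\Tr\Gamma\theta(D-i\kappa)^{-1}$ is zero. It
contains $m+1>d$ propagators, and its loop integral converges absolutely.

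Let $\mathcal K(x-y)$ be the kernel of $(D_0-i\kappa)^{-1}$. Taking the $f_i$ with
small disjoint supports, we find for all distinct points $x_0,\dots,x_m$
\begin{multline}
\sum_{\pi\in S_m}\tr\Big(\gamma_M\,\mathcal K(x_0-x_{\pi(1)})\,b_{\pi(1)}\,
\mathcal K(x_{\pi(1)}-x_{\pi(2)})\cdots b_{\pi(m)}\,\mathcal K(x_{\pi(m)}-x_0)\Big)\\
\times\str\left(L_0L_{\pi(1)}\cdots L_{\pi(m)}\right)=0 . \label{tours}
\end{multline}
For fixed $x\neq0$ and $\kappa\to\infty$, with a constant $c_d\neq0$,
\begin{equation}
\mathcal K(x)=c_d\left(\frac{\kappa}{|x|}\right)^{(d-1)/2}e^{-\kappa|x|}
\left(1+\gamma\cdot\frac{x}{|x|}+O(\kappa^{-1})\right).
\end{equation}
Each ordering is thus damped by the length of the corresponding closed tour
through the points. Place $x_0,\dots,x_m$ near the successive vertices of a
regular plane polygon. The tour along the perimeter and its reverse are then
strictly shorter than all others, and the limit $\kappa\to\infty$ of
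(\ref{tours}) gives
\begin{equation}
\omega\,\str(L_0L_1\cdots L_m)+\omega'\,\str(L_0L_m\cdots L_1)=0 . \label{two}
\end{equation}
Here, with $u_i$ the unit vector along $x_i-x_{i+1}$ and $x_{m+1}=x_0$,
\begin{align}
\omega&=\tr\big(\gamma_M(1+\gamma\cdot u_0)b_1(1+\gamma\cdot u_1)\cdots
b_m(1+\gamma\cdot u_m)\big),\nonumber\\
\omega'&=\tr\big(\gamma_M(1-\gamma\cdot u_m)b_m\cdots(1-\gamma\cdot u_1)
b_1(1-\gamma\cdot u_0)\big).
\end{align}

The two terms of (\ref{two}) are equal. The antiautomorphism
$\gamma^\mu\mapsto-\gamma^\mu$ preserves the spinor trace and sends $\gamma_M$ to
$(-1)^n\gamma_M$, so $\omega'=(-1)^{m_g+n}\omega$. Taking adjoints and using
(\ref{real}) gives
\[
\str(L_0L_m\cdots L_1)=(-1)^{m_g+n}\str(L_0L_1\cdots L_m).
\]
It is therefore enough to find one admissible configuration with $\omega\neq0$.

For each configuration choose $e_i=u_i$, so that
$b_i(1+\gamma\cdot u_i)=-i(1+\gamma\cdot u_i)$ at a gauge vertex. Anticommuting
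the Higgs vertices to the right, where they cancel in pairs, we obtain
\begin{equation}
\omega=(-i)^{m_g}\tr\Big(\gamma_M\prod_{i=0}^m(1\pm\gamma\cdot u_i)\Big),
\end{equation}
with signs fixed by the word. This is affine in each $u_i$. The coefficient of
$u_0^1u_1^2\cdots u_{d-1}^d$ is a non-zero multiple of
$\tr\gamma_M\gamma^1\cdots\gamma^d\neq0$. Affine functions are determined by
their values on the sphere, so $\omega$ is a non-zero analytic function on the
connected manifold $(S^{d-1})^{m+1}$.

Since $m\geq d$, the tuples $(u_i)$ whose convex hull contains the origin in its
interior form a non-empty open set. Some such tuple has $\omega\neq0$. It obeys
a linear relation with positive coefficients, so it is the set of edge
directions of a closed polygon. Hence $\omega$ is not identically zero as a
function of the points $x_i$. It is analytic on the connected set where
consecutive points differ, and so it is non-zero at configurations arbitrarily
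close to the regular polygon. Equation (\ref{two}) now gives
$\str(L_0L_1\cdots L_m)=0$, and Theorem 2 is proved.

For $d=4$ and $\Y=0$, condition (d) says that the fermion representation is
equivalent to its complex conjugate. No choice of $F$ avoids this. A cut-off
that is constant near the origin removes every term $j\geq1$ of (\ref{series}).
For an anomaly-free complex representation the variation is then smaller than
any power of $1/\Lambda$, but it is still not identically zero.

\bigskip

We turn to the standard model with $N$ families and right-handed neutrinos, in
the form given in \cite{CCM}. Here $d=4$, and $\HF=V\oplus\overline V$ with
opposite gradings on the two summands, so that
\begin{equation}
\str_{\HF}w=2i\,\mathrm{Im}\,\str_Vw . \label{im}
\end{equation}
Each of $V^\pm$ is $\mathbb C^2\otimes\mathbb C^N\otimes\mathbb C^4$. The factors
describe isospin, family, and the three colours together with the lepton. The
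Higgs doublet is a quaternion $h=h^0+ih^a\tau_a$, with $\tau_a$ the Pauli
matrices. The component of $\Phi$ from $V^-$ to $V^+$ is
\begin{equation}
\phi=h\,\diag(Y_u,Y_d)\ \text{ on quarks},\qquad
\phi=h\,\diag(Y_\nu,Y_e)\ \text{ on leptons}.
\end{equation}
In addition $\Phi$ contains a constant symmetric Majorana matrix $Y_R$, which
maps the right-handed neutrinos to their conjugates. The Yukawa matrices and
$Y_R$ are fixed, and a background now specifies the metric, the connection and
$h$. Define
\begin{gather}
S_f=Y_fY_f^\dagger,\qquad a_f=\tr S_f,\qquad q_f=\tr S_f^2,\nonumber\\
x_q=\tr S_uS_d,\qquad x_\ell=\tr S_\nu S_e,\qquad
\rho=\tr\big(Y_\nu Y_R^\dagger Y_RY_\nu^\dagger\big). \label{inv}
\end{gather}

At $h=0$ the Majorana term acts only on a decoupled neutral subspace, so
Theorem 1 applies. It shows that $\alpha_2,\alpha_3,\alpha_4$ vanish at $h=0$,
and by (\ref{quintic}) that $\alpha_k\not\equiv0$ for all $k\geq5$. By
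(\ref{count}), $\alpha_2$ vanishes for all $h$, while $\alpha_3$ contains at most
two Higgs letters and $\alpha_4$ at most four.

The gauge generators act trivially on families and preserve each right-handed
species. A closed chain of two factors $h$ therefore gives some $a_f$, and a
chain of four gives $q_f$, $x_q$ or $x_\ell$. The matrix $Y_R$ exchanges $V$ and
$\overline V$, so it occurs an even number of times. Chains containing only
$Y_R$ are annihilated by $\theta$. Chains with two factors $h$ and two factors
$Y_R$ give $\rho$. Thus the couplings enter $\alpha_3$ only through the $a_f$,
and enter $\alpha_4$ only through the quantities (\ref{inv}).

To find necessary conditions, take $h=v$ real and constant, a connection in the
unbroken colour and electromagnetic group, and $\theta=i\tau_3$ acting on
$V^+$. Then $D^2=D_A^2+\Phi^2$ with commuting summands, where $D_A$ is the
operator without $\Phi$. The graded heat density is
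\begin{equation}
2i\left(Z_u\sigma_u-Z_d\sigma_d+Z_\nu\sigma_\nu-Z_e\sigma_e\right). \label{vac}
\end{equation}
Here $\sigma_f(t)$ is the graded density of $D_A$ for one family of the species
$f$. The factor $Z_f$ is the trace of $e^{-t\Phi^2}$ over its $N$ left-handed
families,
\begin{equation}
Z_f=N-tv^2a_f+\tfrac12t^2\left(v^4q_f+v^2\rho\,\delta_{f\nu}\right)+O(t^3).
\end{equation}
At $t=0$ the $\sigma_f$ are index densities:
\begin{equation}
\sigma_u=\mathcal C+\tfrac43\mathcal E+3\mathcal P,\quad
\sigma_d=\mathcal C+\tfrac13\mathcal E+3\mathcal P,\quad
\sigma_\nu=\mathcal P,\quad\sigma_e=\mathcal E+\mathcal P .
\end{equation}
Up to a common orientation sign, $\mathcal C$ and $\mathcal E$ are the four-form
parts of the Chern characters of a colour triplet and of a unit charge, and
$\mathcal P$ is that of $\hat A(M)$. They can be prescribed independently at a
point. The terms of (\ref{vac}) without $v$ cancel through order $t^2$, by
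Theorem 1. The term of order $t$ is therefore
\begin{equation}
\alpha_3=-2iv^2\Big[(a_u-a_d)\,\mathcal C
+\big(\tfrac43a_u-\tfrac13a_d-a_e\big)\mathcal E
+(3a_u-3a_d+a_\nu-a_e)\,\mathcal P\Big]. \label{a3}
\end{equation}
Its vanishing requires
\begin{equation}
a_u=a_d=a_\nu=a_e . \label{rule1}
\end{equation}
Assume (\ref{rule1}). At order $t^2$, the terms containing the $a_f$ are
proportional to $\alpha_3$ at $h=0$, and so vanish. The remaining $v^2$ term is
$iv^2\rho\,\mathcal P$. The $v^4$ term is a non-zero multiple of the bracket in
(\ref{a3}) with $q_f$ in place of $a_f$. Hence $\alpha_4\equiv0$ requires
\begin{equation}
q_u=q_d=q_\nu=q_e,\qquad Y_RY_\nu^\dagger=0 . \label{rule2}
\end{equation}

One more condition comes from a non-constant Higgs field. Assume (\ref{rule2}),
so that $Y_R$ may be omitted. Take flat space, zero connection,
$h=x^0+ix^a\tau_a$, and $\theta=iy$ with $y$ the hypercharge. The only source
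of matrices $\gamma^\mu$ is the third term of (\ref{E}). Four such factors are
needed, and they exhaust the weight. So only the term $E^4/(24(4\pi)^2)$ of
$e_8$ contributes, and $\alpha_4$ is a non-zero multiple of the coefficient of
the four-form $\str(\theta\,(d\Phi)^4)$.

On $V^+$ the hypercharge is a scalar $y_L$ in each of the quark and lepton
sectors. Moving a one-form around the trace gives, in each sector,
\begin{equation}
\str_V\big(y\,(d\Phi)^4\big)=-\tr_{V^-}\big((y_L+y)\,(d\phi^\dagger d\phi)^2\big).
\end{equation}
We have $dh^\dagger dh=i\eta^a\tau_a$, where
$\eta^a=2dx^0dx^a+\epsilon_{abc}dx^bdx^c$ and $\eta^a\eta^b=8\delta^{ab}d^4x$.
Also
\[
\sum_a\tau_a\diag(S_u,S_d)\tau_a=\diag(S_u+2S_d,\;S_d+2S_u),
\]
and likewise for the leptons. The values of $y_L+y$ for $u,d,\nu,e$ are
$\frac56,-\frac16,-\frac12,-\frac32$. Therefore $\alpha_4$ is a non-zero multiple
of
\begin{equation}
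\tfrac52(q_u+2x_q)-\tfrac12(q_d+2x_q)-\tfrac12(q_\nu+2x_\ell)
-\tfrac32(q_e+2x_\ell)=4(x_q-x_\ell),
\end{equation}
and we must have
\begin{equation}
x_q=x_\ell . \label{rule3}
\end{equation}

These conditions are also sufficient. Assume (\ref{rule1}) when treating
$\alpha_3$, and (\ref{rule1}), (\ref{rule2}), (\ref{rule3}) when treating
$\alpha_4$. The relevant invariants are then unchanged if we put $Y_R=0$,
$Y_\nu=Y_u$ and $Y_e=Y_d$, and we do so. Now $V=\mathbb C^4\otimes W$, and $\Phi$
acts on $W$ alone. Moreover $\g\subset su(4)\oplus\g'$, where $\g'$ is spanned by
the $i\tau_a$ on $W^+$ and by $i\tau_3$ on $W^-$. Splitting each gauge letter
accordingly turns $\str_V(\theta w)$ into a sum of products
\begin{equation}
\tr_{\mathbb C^4}(w')\,\str_W(w''). \label{prod}
\end{equation}
By (\ref{im}) it suffices to show that each product is real. We need only
consider terms with Higgs letters, since the others add up to the value at
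$h=0$.

First, $\str_W(w'')$ is real. With two Higgs letters it has the form
$\sum_fc_fa_f$, and with four it has the form $\sum_{f,f'}c_{ff'}\tr S_fS_{f'}$,
where $f,f'\in\{u,d\}$. The coefficients are, up to sign, traces of products of
quaternions and of the projections $\frac12(1\pm\tau_3)$. The map
$\xi\mapsto\tau_2\bar\xi\tau_2$ fixes the quaternions, exchanges the two
projections, and conjugates traces. So exchanging $u$ and $d$ conjugates the
coefficients. Reality follows from $a_u=a_d$, $q_u=q_d$, and the reality of
$\tr S_uS_d=\tr S_dS_u$.

Second, $\tr_{\mathbb C^4}(w')$ is real if $w'$ has at most two letters. If it
has three or more, at least two are curvatures, and they use up weight four out
of a total of at most eight. If $\theta$ contributes to $w''$, then at least
three are curvatures, and they use up weight six. Up to cyclic order and sign,
the only possibilities left for $w''$ are
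\begin{equation}
\Phi_1\Phi_2,\qquad X\Phi^2,\qquad\Phi^4 .
\end{equation}
Here $\Phi_1,\Phi_2$ are values of $\Phi$ or its derivatives, $X\in\g'$, and
$\Phi$ is the undifferentiated field. Taking adjoints shows that the first two
have purely imaginary supertrace. As it is also real, it vanishes. The third
has zero supertrace by graded cyclicity. Every product (\ref{prod}) is thus
real, and we have proved

\begin{theorem}
In the standard model $\alpha_2\equiv0$, and the higher coefficients behave as
follows.
\begin{itemize}
\item[(i)] The coefficient $\alpha_3$ of order $\Lambda^{-2}$ vanishes
identically if and only if
\[
\tr Y_uY_u^\dagger=\tr Y_dY_d^\dagger=\tr Y_\nu Y_\nu^\dagger=\tr Y_eY_e^\dagger .
\]
\item[(ii)] When this holds, the coefficient $\alpha_4$ of order $\Lambda^{-4}$
vanishes identically if and only if
\[
\tr S_u^2=\tr S_d^2=\tr S_\nu^2=\tr S_e^2,\qquad
\tr S_uS_d=\tr S_\nu S_e,\qquad Y_RY_\nu^\dagger=0 .
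\]
\item[(iii)] For $k\geq5$, that is, at order $\Lambda^{-6}$ and beyond,
$\alpha_k$ does not vanish identically for any couplings.
\end{itemize}
\end{theorem}

The sum rules hold, for example, when $Y_\nu=Y_u$, $Y_e=Y_d$, $Y_R=0$, and $Y_u$
and $Y_d$ have the same singular values, with arbitrary mixing. They fail when
the top coupling is much larger than all the down-type couplings. In that case
the variation starts at order $\Lambda^{-2}$ if $F'(0)\neq0$, and (\ref{a3})
gives its value in the Higgs vacuum.

These results do not affect the anomaly cancellation of the renormalized
standard model, because all the new terms vanish as $\Lambda\to\infty$. They
also vanish for parameters that commute with $D$, in view of the identity
\[
\frac{d}{dt}\Tr\big(\Gamma\theta e^{-tD^2}\big)
=\frac12\Tr\big(\Gamma[D,\theta]De^{-tD^2}\big).
\]
Two limitations should be noted. Theorem 2 assumes that $\Y$ is a vector space,
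so it covers a constant mass matrix only if that matrix is allowed to vary as a
scalar field. With Higgs fields, the conditions at each separate order have
been found here only for the standard model.

To summarize, the consistency conditions of the spectral action agree with those
of the path integral at leading order, and are stronger beyond it. Invariance
up to a given power of $1/\Lambda$ constrains the higher traces of the fermion
representation and the Yukawa couplings. Exact invariance at finite $\Lambda$
holds precisely for the models whose charged sector is parity symmetric.

\section{Acknowledgments}

The question and the functional (\ref{var}) are due to Chamseddine \cite{Ch}.
Frolov and Slavnov \cite{FS} observed for $SO(10)$ that the graded traces of up
to four generators vanish. Its equivalence with the usual conditions for a
general representation is found in \cite{CS,OS}, where it is used to construct
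Pauli--Villars regulators. It is also noted in \cite{OS} that all such traces
vanish for real representations. The first half of the proof of Theorem 1
extends this argument. The counting (\ref{count}) is that of Getzler's proof of
the local index theorem \cite{BGV}. The Higgs terms that saturate it are those
of the superconnection Chern character, whose role in anomalies is developed by
Kanno and Sugimoto \cite{KS}. The computation (\ref{response}) uses Schwinger's
proper-time method \cite{Sch}. \'Alvarez L\'opez and Gilkey \cite{AG} proved the
non-vanishing of higher local supertrace coefficients for a different operator,
the perturbed de Rham complex. The passage from (c) to (d) is the classical fact
that characters determine representations.

\end{document}
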